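\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Coherent photon trains and optimal lasing:\\
The periodically pumped quantum dot at the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an incoherently pumped laser with linear damping $\kappa$, large
mean photon number $\mu$ and Fano factor $f$ has a linewidth of at least
$(\kappa/4\mu)\max\{1,(1/f-1)^2\}$. The pump may be arbitrarily nonlinear and
may use measurements and classical feedback. A single periodically pumped
quantum dot with modulated detuning attains this limit for every $0<f\le1/2$.
At $f=1/2$ it emits one photon per acoustic period, with vanishing counting
noise and half the standard linewidth.
\end{abstract}
\maketitle

\section{Introduction}

Wiele, Haake, Rocke and Wixforth suggested feeding a quantum dot with
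electrons and holes carried by a surface acoustic wave \cite{Wiele}. In a bad
cavity their periodically pumped dot (PPD) emits a regular photon train. In a
good cavity they found sub-Poissonian statistics numerically, and did not
determine the linewidth. Acoustically pumped or clocked single-photon sources
have since been built \cite{Couto,Weiss,Hsiao,Kuznetsov}. We ask how quiet and
how coherent the PPD laser can be at the same time, and whether another pump
could do better.

Let $\kappa$ be the cavity damping rate, $\mu\gg1$ the mean photon number and
$f\mu$ its variance. We write the full linewidth as
\begin{equation}
\ell=L\,\frac{\kappa}{4\mu}.
\end{equation}
An ideal standard laser has $f=1$ and $L=2$. Regular pumping gives $f=1/2$ at
the same $L$ \cite{Golubev,Haake,Bergou}. Smaller $f$ is possible in
micromasers \cite{Filipowicz}, with nonlinear absorbers \cite{Ritsch}, or with
nondemolition measurement and feedback, whose back-action is known from
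linearized theories \cite{Yamamoto,WM}. Wiseman showed that linear damping
enforces $L\ge1$, and reached $L=1$ by adiabatic passage in three-level atoms.
His two-level Jaynes-Cummings model gave $L\ge2$ \cite{Wiseman}. Recent work
approaches $L=1$ by parametric driving \cite{Chen}.

Much narrower lines require nonlinear output coupling \cite{Baker,Somech}, and
in such models a sub-Poissonian beam costs no coherence \cite{Ostrowski}. This
theory also bounds the coherence $\mathfrak C=4\times\text{flux}/\ell$ by
$\mathfrak C\lesssim\frac{512}{3}(\operatorname{Var}n)^2$ \cite{Baker,Somech}.
In our notation that reads $L\gtrsim3/(32f^2)$, but it presupposes a nearly
Poissonian beam.

Here we determine the exact limit for linear damping. For every incoherent
pump whose memory is classical we prove, as $\mu\to\infty$,
\begin{equation}\label{limit}
L\ \ge\ \max\Bigl\{1,\Bigl(\frac1f-1\Bigr)^{2}\Bigr\}.
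\end{equation}
We also show that the PPD attains equality for every $f\in(0,1/2]$. Number
squeezing therefore costs no coherence down to one half of the Poisson
variance, and has an exactly known price below. To our knowledge the branch
$f<1/2$ of (\ref{limit}) and its attainment are new, as is a two-level
Jaynes-Cummings laser with $L=1$.

Section II sets up the modulated pump. Section III derives the photon
statistics, counting noise and linewidth of the PPD microlaser. Section IV
selects the optimal working points, among them a coherent photon train.
Section V proves (\ref{limit}), and section VI lists what remains open.

\section{Pump mechanism}

We use the model of Ref.~\cite{Wiele}. The dot is excited, $|e\rangle$, empty,
$|g\rangle$, or holds one carrier, $|se\rangle$, in which case it does not
couple to the light. Carriers arrive at intervals $\tau=T/2$, where $T$ is the
acoustic period. A pump event acts on the dot alone, with Kraus operators
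$|e\rangle\langle se|$, $|se\rangle\langle g|$ and $|e\rangle\langle e|$.
Between the events
\begin{equation}\label{master}
\dot\rho=-ig\bigl[e^{-i\phi(t)}aS^++e^{i\phi(t)}a^\dagger S^-,\rho\bigr]
+\kappa\bigl(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\bigr),
\end{equation}
with $S^+=|e\rangle\langle g|$. Constant $\phi$ is the original model. A
varying $\phi$ describes a detuning of the dot in the frame that follows it,
so a jump of $\phi$ is a short Stark pulse. No optical phase reference is
involved.

Call $g\sqrt\mu$ times the duration of a time segment its area. Each pump
interval begins with a segment of area $\theta$ and phase $0$. Then come
$M\ge0$ blocks, each made of three segments with areas $\pi/2,\pi,\pi/2$ and
phases $\chi,3\chi,\chi$. The block is taken from the composite pulse BB1 of
Wimperis \cite{Wimperis}, but we leave $\chi$ free. Composite Jaynes-Cummings
interactions have been used for other purposes in Refs.~\cite{Sarlette,Ryan}.
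We fix $\theta,M,\chi$ and let $\mu\to\infty$ with
\begin{equation}\label{scaling}
g\tau\sqrt\mu=\Theta\equiv\theta+2\pi M,\qquad
\kappa\tau\mu=r\equiv\frac{s}{1+s},\qquad s\equiv\sin^2\theta>0 .
\end{equation}
The second condition will balance gain and loss at $\mu$ photons.

Consider first a classical field of $\nu\mu$ photons, and put
$\sqrt\nu=1+\epsilon$. A segment of area $x$ acts as $R_\phi(x+x\epsilon)$,
where $R_\phi(x)=e^{-ix\sigma_\phi}$ and
$\sigma_\phi=e^{-i\phi}S^++e^{i\phi}S^-$. We have
$R_\chi(\pi/2)=-i\sigma_\chi$, $R_{3\chi}(\pi)=-1$ and
$\sigma_\chi\sigma_{3\chi}\sigma_\chi=\sigma_{-\chi}$. One block therefore
equals
\begin{equation}
R_\chi(\pi\epsilon/2)\,R_{-\chi}(\pi\epsilon)\,R_\chi(\pi\epsilon/2)
=R_0(2\pi\epsilon\cos\chi)+O(\epsilon^3),
\end{equation}
since a symmetric product has no second-order commutator. An excited dot ends
the interval in the state
\begin{equation}\label{u}
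u(\nu)=R_0(\theta+\lambda\epsilon)|e\rangle+O(\epsilon^3),\qquad
\lambda\equiv\theta+2\pi M\cos\chi .
\end{equation}
Without modulation $\lambda=\theta$. With modulation the sensitivity $\lambda$
to the field amplitude can be given any real value, independently of the
emission probability $s$.

We now restore the quantized field and the damping. After a pump event the dot
is excited ($d=1$) or holds one carrier ($d=0$). During the next interval it
gives $j\in\{0,1\}$ photons to the mode, and $k$ photons escape. The photon
number and the dot label thus change to
\begin{equation}
n'=n+j-k,\qquad d'=1-j .
\end{equation}
Let $\psi_n$ be the normalized joint state of the dot and the escaped photons
at the end of an interval that starts from $(n,d)$. The cavity state is fixed
by $n'$ and is omitted. With $\nu=n/\mu$ and $|\nu-1|\le1/4$ we claim
\begin{equation}\label{expand}
\psi_n=\Psi_0(\nu)+\frac{\Psi_1(\nu)}{\mu}+\frac{\Psi_2(\nu)}{\mu^2}
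+O(\mu^{-3}),\qquad \Psi_0=u(\nu)\otimes|\sqrt{r\nu}\,\rangle .
\end{equation}
The $\Psi_i$ are smooth, and $|\sqrt{r\nu}\,\rangle$ is a coherent state of the
flat output mode of the interval. For $d=0$ one reads $u=|se\rangle$.

To see this, measure time in units of $\tau$. After $l$ escapes the system is
in the span of $|e,n-l\rangle$ and $|g,n-l+1\rangle$. Put $\nu_l=\nu-l/\mu$
and $\Gamma_l=r\operatorname{diag}(\nu_l,\nu_{l-1})$. The evolution without an
escape is generated by $-i\Theta\sqrt{\nu_{l-1}}\,\sigma_\phi-\Gamma_l/2$, and
an escape applies $\Gamma_l^{1/2}$. For $d=0$ there is no coupling and
$\Gamma_l=r\nu_l$. For $k\le\mu/4$ the amplitude for $k$ given escape times is
thus smooth in $\nu$ and $1/\mu$, and its derivatives of any fixed order are
bounded by $C^{k+1}$. The ordered times fill a volume $1/k!$. We may therefore
apply Taylor's formula for each $k$ and sum, while the terms $k>\mu/4$ are
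smaller than any power of $1/\mu$. This proves (\ref{expand}), also when the
components are weighted by a power of $1+k$.

The same argument gives the same $\Psi_0$ if the coupling acts instantaneously
at the start of each interval and the damping afterwards. We call this the
kicked PPD. Sections III and IV use only (\ref{u}) and (\ref{expand}), so they
hold for both versions.

\section{PPD microlaser}

Let $\Pi_{jk}$ project on given $j$ and $k$. The populations
$|n\rangle\langle n|$ and the coherences $|n-1\rangle\langle n|$ pass from one
pump event to the next with the kernels
\begin{equation}
P(j,k|n,d)=\langle\psi_n|\Pi_{jk}|\psi_n\rangle,\qquad
K(j,k|n,d)=\langle\psi_n|\Pi_{jk}|\psi_{n-1}\rangle .
\end{equation}
We write $Ph=\sum_{jk}P(j,k|n,d)\,h(n',d')$, and likewise $Kh$. By
(\ref{expand}), both kernels agree up to $O(1/\mu)$ with the following law,
the error being summable against any power of $1+k$. The variables $j$ and $k$
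are independent, $k$ is Poissonian with mean $r\nu$, and $j$ has mean
\begin{equation}\label{law}
d\,|\langle g|u(\nu)\rangle|^2
=d\bigl[s+(\nu-1)\lambda\sin\theta\cos\theta+O((\nu-1)^2)\bigr].
\end{equation}
We abbreviate
\begin{equation}\label{qy}
\bar d=\frac1{1+s}=1-r,\qquad q=\frac{1-s}{(1+s)^2},\qquad
y=-\frac{\lambda\cot\theta}{1+s},
\end{equation}
and assume $y>-1$. It will turn out that $q$ is the noise of the gain and $y$
its restoring slope.

\subsection{Photon statistics}

A convenient variable is $z=(n-\mu+rd)/\sqrt\mu$. Its increment obeys
\begin{equation}\label{dz}
\sqrt\mu\,\Delta z=(1-r)(j-ds)-(k-r).
\end{equation}
In the region $|z|\le\mu^{1/4}$, Eq.~(\ref{law}) gives the conditional moments
\begin{equation}\label{moments}
\E\,\Delta z=-\frac r\mu\Bigl(1+y\frac{d}{\bar d}\Bigr)z,\qquad
\E(\Delta z)^2=\frac r\mu\Bigl(1+q\frac{d}{\bar d}\Bigr),
\end{equation}
with errors $O(\mu^{-3/2}(1+z^2))$. Higher moments are $O(\mu^{-3/2})$.

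We remove the fast variable $d$ by perturbed test functions \cite{Kushner}.
Since $\E\,\Delta d=-(d-\bar d)/\bar d+O(\mu^{-1/2}(1+|z|))$, every polynomial
$p$ of degree at most $m$ satisfies
\begin{equation}\label{corr}
(P-1)\bigl[\bar d\,d\,p(z)\bigr]=-(d-\bar d)\,p(z)
+O\bigl(\mu^{-1/2}(1+|z|)^{m+1}\bigr).
\end{equation}
Expand $(P-1)z^m$ with (\ref{moments}), and cancel the part proportional to
$d-\bar d$ with (\ref{corr}). This gives a function
$V_m=z^m+d\,p_m(z)/\mu$, with $\deg p_m\le m$, for which
\begin{equation}\label{Vm}
(P-1)V_m=\frac r\mu\Bigl[-m(1+y)z^m+\binom m2(1+q)z^{m-2}\Bigr]
+O\bigl(\mu^{-3/2}(1+|z|)^{m+1}\bigr).
\end{equation}
For even $m$ and large $\mu$ we have $V_m+1\ge0$. Inside the region,
(\ref{Vm}) implies $(P-1)V_m\le(C_1-C_2V_m)/\mu$ with constants $C_1,C_2>0$.

Seed the cavity with a Poisson distribution of mean $\mu$. Iterating the last
inequality bounds every moment of $z$, uniformly in time, up to and including
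the step at which the region is first left. By Markov's inequality the
probability of leaving at a given step is $O(\mu^{-m/4})$ for every $m$. The
working point thus survives longer than any power of $\mu$. As $n$ grows by at
most one per step, histories that leave contribute negligibly to all averages
below.

We put the origin of time at a pump event a time of order $\mu/\kappa$ after
the seeding. Equation (\ref{Vm}) with $m=1,2$ then gives
$\E z=O(\mu^{-1/2})$ and $\E z^2=f+O(\mu^{-1/2})$, where
\begin{equation}\label{f}
f=\frac{1+q}{2(1+y)} .
\end{equation}
Within an interval $n$ changes only by $O(1)$ in root mean square, so $f$ is
the limiting Fano factor between the pump events as well.

\subsection{Counting noise}

Let $N=\sum k$ be the output count in a time $t$ with $1\ll\kappa t\ll\mu$.
The sum has $\kappa t\mu/r$ terms. Let $\hat\jmath$ and $\hat k$ be $j$ and $k$
minus their conditional means, and put $J=r\mu^{-1/2}\sum z$. All errors in
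this paragraph are in root mean square. Summed over the steps, the left side
of (\ref{corr}) is a telescoping sum plus a martingale. Hence
$\mu^{-1/2}\sum(d-\bar d)z=O(\kappa t)$. Summing $k$, and summing (\ref{dz}),
we then obtain
\begin{align}
N-\kappa\mu t&=\sum\hat k+J+O(\kappa t),\nonumber\\
(1+y)J&=(1-r)\sum\hat\jmath-\sum\hat k+O(\sqrt\mu+\kappa t).
\end{align}
Both errors are $o(\sqrt{\kappa\mu t})$. To this accuracy $N-\kappa\mu t$ is the
martingale $\sum[(1-r)\hat\jmath+y\hat k]/(1+y)$. The mean variances per step of
$(1-r)\hat\jmath$ and $\hat k$ tend to $rq$ and $r$, and their covariance tends
to zero. The Fano factor of the beam is therefore
\begin{equation}\label{F}
F\equiv\lim\frac{\operatorname{Var}N}{\E N}=\frac{q+y^2}{(1+y)^2}.
\end{equation}

\subsection{Linewidth}

The coherence time spans of order $\mu^2$ intervals. We therefore need
$K1=\langle\psi_n|\psi_{n-1}\rangle$ beyond order $\mu^{-2}$. Let $O_*$ denote
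a bound up to a fixed polynomial in $|z|$.

The real part is $1-\frac12\|\psi_n-\psi_{n-1}\|^2
=1-\|\Psi_0'(\nu)\|^2/2\mu^2+O(\mu^{-3})$, and
$\|\Psi_0'(1)\|^2=(r+d\lambda^2)/4$. The imaginary part is
$-\operatorname{Im}\langle u|u'\rangle/\mu$, plus $\mu^{-2}$ times a smooth
function of $\nu$, plus $O(\mu^{-3})$. Equation (\ref{u}) gives
$\langle u|u'\rangle=O((\nu-1)^2)$. Thus
\begin{equation}\label{K1}
K1=1-\frac1{\mu^2}\Bigl[\frac{r+d\lambda^2}{8}+i\omega_d+i\,d\,\eta z^2\Bigr]
+O_*(\mu^{-5/2}),
\end{equation}
with real constants $\omega_0,\omega_1,\eta$. It matters here that the error in
(\ref{u}) is cubic. A quadratic error could produce a frequency shift linear
in $z$, which would turn number noise into linewidth.

Write the bracket in (\ref{K1}) as
$\gamma+i\omega+i\bar d\eta(z^2-f)+(d-\bar d)p(z)$. Here $\omega$ is real, $p$
is a quadratic polynomial, and $\gamma=(r+\bar d\lambda^2)/8$. Define
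\begin{equation}
h=1-\frac{i\bar d\eta}{2r(1+y)\mu}\,V_2-\frac{\bar d\,d\,p(z)}{\mu^2}.
\end{equation}
We split $Kh=(K1)h+(P-1)h+\sum_{jk}(K-P)\Delta h$. The last term is
$O_*(\mu^{-5/2})$, because $K-P$ is of order $\mu^{-1}$ and $\Delta h$ of order
$\mu^{-3/2}$. By (\ref{corr}) and (\ref{Vm}), the middle term cancels the
nonconstant part of the bracket. Hence
\begin{equation}\label{eigen}
Kh=\Bigl(1-\frac{\gamma+i\omega}{\mu^2}\Bigr)h+O_*(\mu^{-5/2}).
\end{equation}

To iterate this, note that $|K|\le\frac12[P(j,k|n,d)+P(j,k|n-1,d)]$. The right
side is a probability kernel that again obeys (\ref{law}), so it shares the
moment and exit bounds found above. The errors in (\ref{eigen}) therefore add
up to $O(\mu^{-1/2})$ in $O(\mu^2)$ steps. By the regression theorem,
\begin{equation}
g_1(t)\equiv\frac{\langle a^\dagger(t)a(0)\rangle}{\mu}
=\E\bigl[\sqrt\nu\;K^{t/\tau}\sqrt\nu\,\bigr]
\end{equation}
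at pump times $t$. Both $\sqrt\nu$ and $h$ equal $1+O_*(\mu^{-1/2})$. For
$t=O(\mu/\kappa)$ it follows that
\begin{equation}\label{L}
|g_1(t)|=e^{-\ell t/2}+O(\mu^{-1/2}),\qquad
L=\frac{8\gamma}{r}=1+\frac{\lambda^2}{\sin^2\theta}.
\end{equation}
For $\lambda=\theta$ this agrees with the micromaser linewidth of
Refs.~\cite{Scully,Wiseman}, which never falls below $L=2$.

\section{Photon trains and optimal working points}

Take first $\theta=\pi/2$, $M=1$ and $\cos\chi=-1/4$. This requires three phase
jumps per interval and gives $s=1$ and $\lambda=q=y=0$. Equations
(\ref{scaling}), (\ref{f}), (\ref{F}) and (\ref{L}) yield
\begin{equation}\label{train}
\mu=\frac1{\kappa T},\qquad f=\frac12,\qquad F=0,\qquad
\ell=\frac{\kappa}{4\mu}.
\end{equation}
Like the bad-cavity train of Ref.~\cite{Wiele}, this beam carries one photon
per acoustic period. Its regularity now appears in counts over many cavity
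lifetimes, not in individual arrival times. In return, the photons share a
phase, which those of the bad-cavity train do not. The coherence is
$\mathfrak C=4\kappa\mu/\ell=16\mu^2$, twice the standard quantum limit.
Without modulation the same $f$ and $F$ would come with $L=1+\pi^2/4$. One
would also expect (\ref{train}) from regularly injected three-level atoms with
the gain of Ref.~\cite{Wiseman}. Here one two-level dot suffices, with no
optical drive.

Now let any $f\in(0,1/2]$ be given. As $s$ runs through $(0,1]$, the gain noise
$q$ runs through $[0,1)$. Choose $\theta$ such that $q=1-2f$. Then choose $M$
and $\chi$ such that
\begin{equation}\label{opt}
\lambda=-\frac{2(1+s)}{3+s}\cot\theta .
\end{equation}
Since $1-q=s(3+s)/(1+s)^2$, this gives $y=2q/(1-q)\ge0$ and
$\lambda^2/s=4q/(1-q)^2$. Equation (\ref{f}) returns the prescribed value
$f=(1-q)/2$, and
\begin{equation}\label{curve}
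L=\Bigl(\frac{1+q}{1-q}\Bigr)^2=\Bigl(\frac1f-1\Bigr)^2,\qquad F=q=1-2f .
\end{equation}
This is equality in (\ref{limit}). For example, $\theta=3\pi/4$ and
$\lambda=6/7$ give $f=7/18$, $L=(11/7)^2$ and $F=2/9$.

Even the unmodulated dot of Ref.~\cite{Wiele} reaches the curve (\ref{curve}) at
isolated points. For $\lambda=\theta$, condition (\ref{opt}) has a root in
every interval $(m\pi-\pi/2,m\pi)$, $m\ge1$, by the intermediate value theorem.
The first is $\theta\approx2.91$, where $f\approx0.073$.

\section{Quantum limit}

We now leave the dot and consider a mode that is damped linearly at the rate
$\kappa$ and pumped at prescribed times, which may be arbitrarily close. A pump
event is any quantum operation with outcomes $o$ and Kraus operators
\begin{equation}\label{kraus}
C_o=\sum_n c_o(n)\,|n+j_o\rangle\langle n|,\qquad \sum_o|c_o(n)|^2=1 .
\end{equation}
The $j_o$ are integers, and $c_o(n)=0$ if $n+j_o<0$. Every operation that
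commutes with optical phase shifts can be written in this form \cite{Gour}.
The operation may depend on time and on all earlier outcomes. It may not
depend directly on the output beam, and no quantum system is kept from one
event to the next. This is what we mean by an incoherent pump with classical
memory. It covers regular or random injection of atoms, nonlinear absorption,
and number measurements with feedback. It also covers the kicked PPD, whose
memory is the label $d$.

The precise form of (\ref{limit}) is as follows.

\emph{Consider a family of such lasers with $\mu\to\infty$, and finite constants
$f,L\ge0$. Suppose that}

(a) \emph{$\langle(a^\dagger a-\mu)^2\rangle\le(f+o(1))\mu$ uniformly for
$0\le t\le\mu/\kappa$, and}

(b) \emph{for each $\sigma\in(0,1)$ there are times $t_*$ with
$\kappa t_*/\mu\to\sigma$ and $|g_1(t_*)|\ge e^{-L\sigma/8}-o(1)$.}

\noindent\emph{Then $L\ge1$ and $f\ge1/(1+\sqrt L)$.}

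Neither stationarity nor Gaussian statistics is assumed, and $c_o(n)$ need not
be smooth in $n$. The idea is that a pump must learn $n$ in order to correct
it, and that any record which distinguishes $n$ from $n-1$ destroys their
coherence. The last step adapts the Bayesian Cram\'er-Rao argument of Bobrovsky
and Zakai \cite{BZ}. We set $\kappa=1$.

\subsection{Coherence and likelihood}

Only the diagonal part of the initial state enters (a) and (b). Recording the
escapes and the pump outcomes makes the photon number a classical process
$n_t$. Put $\xi_t=(n_t-\mu)/\sqrt\mu$. Let $\E_{t'}$ denote expectation given
$n_0$ and the record up to time $t'$.

Take the probability density that the observed record in $(t',t]$ would have
had if the photon number at $t'$ had been $n_{t'}-1$, with the same earlier
outcomes. Divide it by the true density, and call the square root of the ratio
$Z_{t',t}$. We set $Z_{t',t}=0$ if $n_{t'}=0$. Explicitly, $Z$ gains a factor
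$e^{dt/2}$ as time passes, $\sqrt{1-1/n}$ at an escape from $n$ photons, and
$|c_o(n-1)/c_o(n)|$ at a pump event. With $Z_t=Z_{0,t}$ we have
$Z_t=Z_{t'}Z_{t',t}$ and $\E_{t'}Z_{t',t}^2\le1$. Thus $Z$ and $Z^2$ are
supermartingales, and
\begin{equation}\label{hell}
\E_{t'}(1-Z_{t',t})^2+\bigl(1-\E_{t'}Z_{t',t}^2\bigr)=2b_{t',t},\qquad
b_{t',t}\equiv1-\E_{t'}Z_{t',t}\in[0,1].
\end{equation}

In the regression theorem the element $|n_0-1\rangle\langle n_0|$ is multiplied,
for each record, by the amplitudes of the two histories. The modulus of their
product is the true density times $Z_t$. With (a) and $\E Z_t^2\le1$ this gives
\begin{equation}
|g_1(t)|\le\E\bigl[\sqrt{n_0n_t}\,Z_t\bigr]/\mu\le\E Z_t+O(\mu^{-1/2}).
\end{equation}
By (b), therefore, $1-\E Z_t\le L\sigma/8+o(1)$ for all $t\le t_*$.

Next we pass to a window of fixed length $t_w$. The interval $[0,t_*]$ contains
$(\sigma+o(1))\mu/t_w$ consecutive windows, with starting times $t_i$.
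Telescoping gives
\begin{equation}
\sum_i\E\bigl[Z_{t_i}\,b_{t_i,t_i+t_w}\bigr]\le L\sigma/8+o(1).
\end{equation}
Let $\sigma$ be small and put $c=(1-\sqrt{L\sigma/4})^{-1}$. By (\ref{hell}),
$\E\min(Z_{t_i},1)\ge1/c-o(1)$. Choose a window uniformly, weight its past by
$\min(Z_{t_i},1)$, and normalize. The weight depends only on the past, so the
dynamics within the window is unchanged. From now on $\E$ refers to this
ensemble. Time runs from $0$ to $t_w$, and $Z$ restarts at $Z_0=1$. We have
\begin{equation}\label{window}
\E\,\xi_t^2\le cf+o(1),\qquad
H\equiv1-\E Z_{t_w}\le\frac{cLt_w+o(1)}{8\mu}.
\end{equation}
Also $\E[Z_{t'}b_{t',t}]\le H$, and by (\ref{hell}) the event $Z_{t'}<1/2$ has
probability at most $8H$. Hence
\begin{equation}\label{b}
\E\,b_{t',t}\le10H=O(1/\mu).
\end{equation}

\subsection{Two martingales}

Decompose $Z_t=1+Q_t-A_t$ into a local martingale $Q$ and an increasing
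predictable process $A$, so that $\E A_{t_w}\le H$. Between pump events
\begin{equation}
dQ=Z_-\bigl(\sqrt{1-1/n}-1\bigr)(dN-n\,dt),\qquad
dA=\tfrac12Z_-\bigl(\sqrt n-\sqrt{n-1}\bigr)^2dt .
\end{equation}
Here $N$ counts the escapes, and $Z_-$ and $n$ are the values just before a
jump. At a pump event whose factor has conditional mean $\beta$, the process
$A$ grows by $Z_-(1-\beta)$. The conditional variance of the jump of $Q$ is at
most $Z_-^2(1-\beta^2)$. In both cases the predictable variation obeys
$d\langle Q\rangle\le2Z_-dA$.

Since $dA\ge Z_-dt/8n$, and since $Z\to1$ and $n/\mu\to1$ in probability, we
get $8\mu H\ge t_w-o(1)$. Thus $cL\ge1$. Letting $\sigma\to0$ gives $L\ge1$,
which is the limit of Ref.~\cite{Wiseman} for the present class of pumps.

For the second inequality, stop $Q$ when $|Z-1|$ first exceeds $\mu^{-1/4}$.
Let $\zeta$ be $2\sqrt\mu$ times the stopped process, and let
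$B_t=(N_t-\int_0^tn\,dt')/\sqrt\mu$. Both are square-integrable martingales.
Using $2n(1-\sqrt{1-1/n})\le1+1/n$ for $n\ge1$, we find
\begin{equation}\label{brackets}
\E\langle\zeta\rangle_{t_w}\le cLt_w+o(1),\qquad
\E\,d\langle B\rangle=(1+o(1))\,dt,\qquad
0\le-\E\,d\langle\zeta,B\rangle\le(1+o(1))\,dt .
\end{equation}

By optional stopping, $\E(Z-1)^2\le2H$ at every stopping time in the window.
The probability $\pi_0$ that we stop is therefore at most $2H\sqrt\mu\to0$. It
follows that
$\E|2\sqrt\mu(Z_t-1)-\zeta_t|\le2\sqrt\mu\,(H+2\sqrt{2H\pi_0})\to0$. Moreover
$Z_t-Z_{t'}-(Z_{t',t}-1)=(Z_{t'}-1)(Z_{t',t}-1)$, which has mean modulus
$O(1/\mu)$ by (\ref{hell}) and (\ref{b}). Uniformly in $t'\le t$ we thus have
\begin{equation}\label{score}
\E\bigl|2\sqrt\mu\,(Z_{t',t}-1)-(\zeta_t-\zeta_{t'})\bigr|\to0 .
\end{equation}

\subsection{Response to the loss of a photon}

Let $\Phi$ be a bounded smooth function with bounded second derivative,
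$\Phi(0)=0$, $0\le\Phi'\le1$, and $\Phi'=1$ on $[-x_0,x_0]$. Fix $t$ and put
$X=\Phi(\xi_t)$. The pump does not see the output, so $\E_{t'}X$ depends on past
escapes only through $n_{t'}$, once the pump outcomes are given. An escape at
$t'$ changes it by
\begin{align}
D_{t'}&=\E_{t'}\bigl[Z_{t',t}^2\,\Phi(\xi_t-\mu^{-1/2})-X\bigr]
+O\bigl(1-\E_{t'}Z_{t',t}^2\bigr)\nonumber\\
&=\E_{t'}\bigl[2(Z_{t',t}-1)X-\mu^{-1/2}\Phi'(\xi_t)\bigr]
+O\bigl(b_{t',t}+\mu^{-1}\bigr).\label{D}
\end{align}
The error in the first line accounts for records that are possible only after
the escape. The second line follows from $Z^2=1+2(Z-1)+(Z-1)^2$ and
(\ref{hell}). In particular $\E D_{t'}^2=O(1/\mu)$.

For a bounded function $w$, the covariation of the martingales $\E_{t'}X$ and
$B$ gives
\begin{equation}
\E\Bigl[X\int_0^tw\,dB\Bigr]
=\mu^{-1/2}\int_0^tw(t')\,\E[n_{t'}D_{t'}]\,dt' .
\end{equation}
By the Cauchy-Schwarz inequality, replacing $n_{t'}$ by $\mu$ on the right
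costs $O(\mu^{-1/2})$. Inserting (\ref{D}), (\ref{b}) and (\ref{score}), we find
\begin{equation}\label{response}
\E\Bigl[X\int_0^tw\,dB\Bigr]
=\int_0^tw(t')\Bigl\{\E\bigl[X(\zeta_t-\zeta_{t'})\bigr]
-\E\,\Phi'(\xi_t)\Bigr\}dt'+o(1).
\end{equation}
Choose $w(t')=\alpha e^{-\alpha(t-t')}$ with $\alpha>0$. Its integral
$v(t')=\int_0^{t'}w$ is at most $e^{-\alpha(t-t')}$. Equation (\ref{response})
becomes
\begin{equation}\label{XY}
(1-e^{-\alpha t})\,\E\,\Phi'(\xi_t)=\E[XY_t]+o(1),\qquad
Y_t=\int_0^t(v\,d\zeta-w\,dB).
\end{equation}
From (\ref{brackets}),
\begin{equation}
\E Y_t^2\le\E\int_0^te^{-2\alpha(t-t')}d\langle\zeta\rangle_{t'}
+\frac{2\alpha+\alpha^2}{2\alpha}+o(1).
\end{equation}
Averaged over $t\in[0,t_w]$, the first term is at most $cL/2\alpha+o(1)$. From
(\ref{window}) we have $\E X^2\le cf+o(1)$ and
$\E\,\Phi'(\xi_t)\ge1-cf/x_0^2-o(1)$.

We now average (\ref{XY}) over $t$, apply the Cauchy-Schwarz inequality, and
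let $\mu\to\infty$. For large $t_w$ and $x_0$ the result is
\begin{equation}
\Bigl(1-\frac1{\alpha t_w}\Bigr)^2\Bigl(1-\frac{cf}{x_0^2}\Bigr)^2
\le cf\,\frac{cL+2\alpha+\alpha^2}{2\alpha}.
\end{equation}
Finally let $t_w,x_0\to\infty$ and $\sigma\to0$, so that $c\to1$. The choice
$\alpha=\sqrt L$ gives $1\le f(1+\sqrt L)$, which completes the proof.

By section III the kicked PPD satisfies (a) and (b) with the values
(\ref{curve}). For $f>1/2$ the working point (\ref{train}) satisfies them with
$L=1$. The bound therefore cannot be improved for any $f$. The PPD with
simultaneous coupling and damping, Eq.~(\ref{master}), has the same limiting
$f$ and $L$ as the kicked one.

\section{Conclusion and outlook}

We have found the smallest linewidth compatible with a given photon-number
variance, for linear damping and any incoherent pump with classical memory. A
single periodically pumped dot reaches it. No classical feedback scheme can
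therefore improve on a dot that simply follows a fixed periodic modulation.

The results are asymptotic in $\mu$. The working points may be metastable, and
we have assumed that they are seeded. As in Ref.~\cite{Wiele}, the dot captures
every carrier it can and does not emit into other modes. We have also
neglected its dephasing between pump events and the duration of the phase
jumps. For $T=1$\,ns and $\mu=100$, the train (\ref{train}) calls for
$g/2\pi=250$\,MHz and $\kappa=10^7\,\mathrm{s}^{-1}$. Such weak damping is very
demanding for a semiconductor cavity. A superconducting single-atom maser
\cite{Mucci} with a periodic pump may offer an earlier test. Our proof does not
cover pumps that keep a quantum memory, and the corresponding limit for them
remains open.

\end{document}
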